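# Induced cycles and induced disjoint paths in H-free graphs: the complete dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lévêque, Lin, Maffray and Trotignon classified the complexity of finding a hole through two given vertices of an $H$-free graph when $H$ is connected. We give the classification for every graph $H$ and every fixed number of vertices. We also complete the classification of $k$-Induced Disjoint Paths on $H$-free graphs, left unfinished by Martin, Paulusma, Smith and van Leeuwen. These problems are polynomial if every component of $H$ is a path or a subdivided claw, and NP-complete otherwise. The main tool is a container theorem that reduces the case of several forbidden subdivided claws to the case of one.

## 1. Introduction

Graphs are finite and simple. A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. A *hole* is an induced cycle of length at least four. The *subdivided claw* $S_{a,b,c}$ is the tree with exactly three leaves, at distances $a,b,c\ge1$ from its vertex of degree three, the *centre*. Let $\mathcal S$ be the class of graphs whose components are all paths or subdivided claws. A *linear forest* is a disjoint union of paths, and $sF$ is the disjoint union of $s$ copies of $F$.

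We consider the following problems, where $k$, $H$ and $B$ are fixed.

* **$\Gamma_{\{H\}}$.** Given an $H$-free graph and two non-adjacent vertices of degree two, is there a hole through both?
* **$k$-in-a-Cycle, $k$-in-a-Path, $k$-in-a-Tree.** Given a graph and at most $k$ vertices, is there a hole (respectively an induced path, an induced tree) containing them?
* **$k$-Induced Disjoint Paths ($k$-IDP).** Given a graph and at most $k$ pairwise disjoint pairs $(a_i,b_i)$ of *terminals*, are there disjoint $a_i$–$b_i$ paths with no edge between different paths? We allow $a_i=b_i$. Each path may be assumed induced.
* **$\Pi_B$.** Here $B$ is an *s-graph*: a graph in which some edges are declared subdivisible. A *realisation* of $B$ replaces each subdivisible edge by a path of length at least one. Does a given graph contain a realisation of $B$ as an induced subgraph?

### Previous results

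Bienstock [2] proved that 2-in-a-Cycle and 2-IDP are NP-complete. Lévêque, Lin, Maffray and Trotignon obtained a dichotomy for connected forbidden graphs.

**Theorem A** ([11, Theorem 2.4]). *Let $H$ be connected. Then $\Gamma_{\{H\}}$ is polynomial if $H$ is a path or a subdivided claw, and NP-complete otherwise.*

Fiala, Kamiński, Lidický and Paulusma [7] solved $k$-IDP, $k$-in-a-Path and $k$-in-a-Cycle in polynomial time on claw-free graphs. Golovach, Paulusma and van Leeuwen [9] showed that $k$-IDP is fixed-parameter tractable on that class. To my knowledge, the best classification for general $H$ is the following, by Martin, Paulusma, Smith and van Leeuwen.

**Theorem B** ([12, Theorem 2]). *Let $k\ge2$. On $H$-free graphs, $k$-IDP is polynomial if $H$ is a subgraph of the disjoint union of a linear forest and $S_{1,1,2}$. It is NP-complete if $H\notin\mathcal S$.*

Theorem B leaves open every $H\in\mathcal S$ that contains $S_{1,1,3}$, $S_{1,2,2}$ or $2K_{1,3}$. Neither theorem settles even $\Gamma_{\{2K_{1,3}\}}$.

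### New results

We settle all remaining cases.

**Theorem 1.** *Let $H$ be any graph and let $k\ge2$. The problem $\Gamma_{\{H\}}$, and the problems $k$-in-a-Cycle and $k$-IDP on $H$-free graphs, are solvable in polynomial time if $H\in\mathcal S$. They are NP-complete otherwise.*

The hardness half follows from Theorems A and B. The algorithmic half is new, and it extends as follows.

**Theorem 2.** *Let $H\in\mathcal S$. On $H$-free graphs, $\Pi_B$ is solvable in polynomial time for every s-graph $B$. So are $k$-in-a-Path and $k$-in-a-Tree for every $k$.*

The main step is the passage from connected to disconnected $H$.

**Theorem 3 (containers).** *Fix $s,t,k\ge1$. Given an $sS_{t,t,t}$-free graph $G$, one can compute in polynomial time a family $\mathcal C$ of subsets of $V(G)$ such that:*

1. *$G[X]$ is $S_{t,t,t}$-free for every $X\in\mathcal C$;*
2. *every induced linear forest of $G$ with at most $k$ components is contained in a member of $\mathcal C$.*

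Related reductions are known for Maximum Weight Independent Set. Brandstädt and Mosca [4] reduce the $sK_{1,3}$-free case to the claw-free case in polynomial time. Gartland and Lokshtanov [8] reduce a disconnected forbidden graph to its components in quasi-polynomial time. Our proof is different, and uses the order of the vertices along the paths. It is in the spirit of the *cleaning* technique used to recognise Berge graphs [5]. The exponents of our running times are very large, and we make no attempt to optimise them.

### Notation

We identify vertex sets with the subgraphs they induce. The set $N[X]$ consists of $X$ and all vertices with a neighbour in $X$. Note that $X\cap N[Y]=\emptyset$ if and only if $Y\cap N[X]=\emptyset$.

Fix $t\ge1$, and put $S=S_{t,t,t}$ and $h=|V(S)|=3t+1$. A *spider* is a vertex set inducing a copy of $S$. A set is *spider-free* if it contains no spider.

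We use three constructions in a graph $G$ with vertex set $V$.

* An *$r$-basic set* is a union of at most $r$ sets of the form $V\setminus N[D]$ with $|D|\le r$.
* An *$r$-edit* of $X\subseteq V$ is a set $(X\setminus N[D])\cup M$, where $D,M\subseteq V$ and $|D|,|M|\le r$. Every set is an $r$-edit of itself.
* For $Y\subseteq V$, put $\operatorname{ext}(Y)=\{v\in V: Y\cup\{v\}\text{ is spider-free}\}$.

For fixed $r$ and $t$, we can list all $r$-basic sets, list all $r$-edits of a given set, and compute $\operatorname{ext}(Y)$ in polynomial time.

## 2. Three lemmas

Here is the plan for Theorem 3. Let $P$ be an unknown induced linear forest. We cut $P$ into boundedly many pieces so that every spider that does not touch a cut vertex touches many pieces (Lemma 5). We then choose an initial segment of each piece (Lemma 6). The segments are short enough to lie in an $(s-1)S$-free basic set, so induction gives a container for them. They are also long enough to detect a vertex of every remaining spider. One application of $\operatorname{ext}$ then gives a container for all but boundedly many vertices of $P$. The first lemma puts these vertices back.

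### 2.1 Repairing a container

**Lemma 4.** *Let $P$ be an induced linear forest of $G$, let $Z\subseteq P$, and let $X\subseteq V(G)$. Suppose that $X\setminus N[Z]$ is spider-free and contains $P\setminus N[Z]$. Then some $(2t+5)|Z|$-edit of $X$ is spider-free and contains $P$.*

**Proof.** Let $D$ be the set of vertices at distance at most $t+1$ from $Z$ in $G[P]$, and let $M=P\cap N[D]$. Then $|D|\le|M|\le(2t+5)|Z|$. Put
$$X^*=(X\setminus N[D])\cup M.$$
We have $P\subseteq X^*$ and $X^*\setminus N[Z]\subseteq X\setminus N[Z]$.

Every neighbour in $X^*$ of a vertex of $D$ belongs to $P$. So the vertices of $D$ have degree at most two in $G[X^*]$. By induction on the length, it also follows that every path of $G[X^*]$ that starts in $Z$ and has length at most $t+1$ lies in $D$.

A spider in $X^*$ must meet $N[Z]$. Its centre is therefore at distance at most $t+1$ from $Z$ in $G[X^*]$. So the centre lies in $D$, which is impossible as it has degree three. ∎

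### 2.2 Cutting the forest

A *$d$-interval* is a nonempty union of at most $d$ closed intervals of the real line.

**Theorem C** (Alon [1]). *If a finite family of $d$-intervals has no $q+1$ pairwise disjoint members, then some set of at most $2d^2q$ points meets all its members.*

**Lemma 5.** *Let $k,q,c\ge1$. Define $m_0=k$ and $m_{i+1}=m_i+2qm_i^2$. Let $P$ be an induced linear forest of $G$ with at most $k$ components. Then one of the following holds.*

*(i) There are spiders $T_0,\dots,T_q$, not necessarily distinct, such that each vertex of $P$ lies in $N[T_i]$ for at most one index $i$.*

*(ii) There is $Z\subseteq P$ with $|Z|\le m_c-k$ such that, for every spider $T$ of $G-N[Z]$, the set $N[T]$ meets at least $c$ components of $P\setminus Z$.*

Here and below, neighbourhoods are taken in $G$.

**Proof.** Assume (i) fails. For $i=0,\dots,c$ we construct $Z_i\subseteq P$ with $|Z_i|\le m_i-k$ such that $N[T]$ meets at least $i$ components of $P\setminus Z_i$ for every spider $T$ of $G-N[Z_i]$. Take $Z_0=\emptyset$.

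Suppose $Z_i$ is given. The forest $P\setminus Z_i$ has at most $m_i$ components. Place its vertices on consecutive integers, one component after another, each in path order.

Let $T$ be a spider of $G-N[Z_i]$. For each component $Q$ of $P\setminus Z_i$ that $N[T]$ meets, take the interval from the first to the last vertex of $N[T]\cap Q$. Call the union of these intervals the *hull* of $T$. Since $N[T]$ misses $Z_i$, the hull contains $N[T]\cap P$.

No hull is empty, since otherwise $q+1$ copies of one spider would give (i). Likewise, no $q+1$ hulls are pairwise disjoint. By Theorem C, some set $Z'$ of at most $2qm_i^2$ points meets all hulls. The intervals have integer ends. After rounding down and discarding points in no hull, we may therefore assume $Z'\subseteq P\setminus Z_i$. Put $Z_{i+1}=Z_i\cup Z'$.

Let $T$ be a spider of $G-N[Z_{i+1}]$. It is also a spider of $G-N[Z_i]$, so its hull contains some $z\in Z'$. As $z\notin N[T]$, the vertex $z$ lies strictly between two vertices of $N[T]$ in one component of $P\setminus Z_i$. Deleting $Z'$ separates these two vertices and deletes no vertex of $N[T]$. Hence $N[T]$ meets at least $i+1$ components of $P\setminus Z_{i+1}$.

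The set $Z_c$ satisfies (ii). ∎

### 2.3 Choosing initial segments

The next lemma does not involve graphs. Its proof uses the map from Nash's proof of the existence of equilibria [13]. The statement is akin to results on approximately stable committees in voting theory [10].

**Lemma 6.** *Let $q,d\ge1$ be integers, and let $Q_1,\dots,Q_\ell$ be disjoint, nonempty, finite, linearly ordered sets. Let $(F_T)_{T\in\mathcal T}$ be a nonempty finite family of sets, each meeting at least $2qd$ of the $Q_j$. Then there are $z_j\in Q_j$ such that the sets $A_j=\{x\in Q_j:x<z_j\}$ satisfy the following.*

*(a) Every $F_T$ meets at least $d$ of the sets $A_j\cup\{z_j\}$.*

*(b) For every $R\subseteq\{1,\dots,\ell\}$ with $|R|\le q$, some $F_T$ is disjoint from $\bigcup_{j\in R}A_j$.*

**Proof.** If $F_T$ meets $Q_j$, let $f_j(T)$ be the least element of $F_T\cap Q_j$. For a probability distribution $\mu$ on $\mathcal T$ and $x\in Q_j$, put
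$$\lambda_\mu(x)=\mu\{T: F_T\text{ contains an element of $Q_j$ smaller than }x\}.$$
Let $g(y)=\max(0,\,1/q-y)$, and define
$$\varphi_\mu(T)=\sum_{j:\,F_T\cap Q_j\ne\emptyset} g\bigl(\lambda_\mu(f_j(T))\bigr),\qquad \bar\varphi_\mu=\sum_T\mu(T)\varphi_\mu(T).$$

*First, $\bar\varphi_\mu\ge d/q$ for every $\mu$.* Fix $j$ and list $Q_j$ as $x_1<x_2<\cdots$. Let $w_i=\mu\{T:f_j(T)=x_i\}$ and $p_j=\sum_i w_i\le1$. Then $\lambda_\mu(x_i)=w_1+\dots+w_{i-1}$. Since $g$ is non-increasing, the contribution of $j$ to $\bar\varphi_\mu$ is
$$\sum_i w_i\,g(w_1+\dots+w_{i-1})\ \ge\ \int_0^{p_j}g\ \ge\ p_j\int_0^1 g\ =\ \frac{p_j}{2q^2}.$$
The sum $\sum_jp_j$ is the expected number of sets $Q_j$ met by $F_T$, so it is at least $2qd$. This gives the bound.

*Second, some $\mu$ satisfies $\varphi_\mu(T)\ge\bar\varphi_\mu$ for all $T$.* Put $\gamma_\mu(T)=\max(0,\bar\varphi_\mu-\varphi_\mu(T))$ and $\sigma_\mu=\sum_T\gamma_\mu(T)$. The map
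$$\mu\longmapsto\frac{\mu+\gamma_\mu}{1+\sigma_\mu}$$
is a continuous map from the simplex of distributions to itself. By Brouwer's theorem it has a fixed point $\mu$, which satisfies $\gamma_\mu=\sigma_\mu\mu$. If $\sigma_\mu>0$, then $\varphi_\mu(T)<\bar\varphi_\mu$ throughout the support of $\mu$, contrary to the definition of $\bar\varphi_\mu$. So $\sigma_\mu=0$, as required.

Fix this $\mu$. Let $z_j$ be the largest $x\in Q_j$ with $\lambda_\mu(x)<1/q$. It exists because $\lambda_\mu$ vanishes on the least element of $Q_j$.

For every $T$, the sum $\varphi_\mu(T)$ is at least $d/q$ and its terms are at most $1/q$. So at least $d$ terms are positive. For each corresponding $j$ we have $f_j(T)\le z_j$. This proves (a).

The probability that $F_T$ meets $A_j$ is $\lambda_\mu(z_j)<1/q$. The union bound gives (b). ∎

Lemmas 5 and 6 are used only in the analysis. The algorithm does not compute a fixed point.

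## 3. Proof of Theorem 3

We use induction on $s$, for all $k$ simultaneously. Write $V=V(G)$, and denote the output by $\mathcal C(G,s,k)$. For $s=1$, output $\{V\}$.

Let $s\ge2$. Put
$$q=(s-1)h,\qquad d=2h+1,\qquad c=2qd.$$
Let $m=m_c$ be as in Lemma 5, so that $m\ge k+2q$. Put
$$r=h2^m+(2t+5)(t+3)m.$$
These numbers depend only on $s,t,k$.

### The algorithm

1. Let $\mathcal B$ consist of $V$ and all members of the families $\mathcal C(G[W],s-1,m)$, where $W$ ranges over the $r$-basic sets for which $G[W]$ is $(s-1)S$-free.
2. Let $\mathcal B'$ consist of the members of $\mathcal B$ and all sets $\operatorname{ext}(Y)$, where $Y$ is an $r$-edit of a member of $\mathcal B$.
3. Output all spider-free $r$-edits of members of $\mathcal B'$.

Each step enumerates polynomially many sets, and each test looks for a fixed induced subgraph. The recursion has depth $s-1$. So the running time is polynomial. Every output set is spider-free by construction.

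Let $P$ be an induced linear forest with at most $k$ components. We must show that an output set contains $P$. We will use the following observation twice.

> **(∗)** Let $W\subseteq V$. Suppose that every set of $q$ vertices of $W$ is disjoint from $N[T]$ for some spider $T$ of $G$. Then $G[W]$ is $(s-1)S$-free.

Indeed, an induced $(s-1)S$ in $W$ has $q$ vertices. Together with the corresponding $T$, it would form an induced $sS$ in $G$.

Apply Lemma 5 to $P$.

### Outcome (i)

Put
$$W=\bigcup_{i=0}^q\Bigl(V\setminus N\Bigl[\,\bigcup_{i'\ne i}T_{i'}\Bigr]\Bigr).$$
This set is $r$-basic. It consists of the vertices that lie in $N[T_i]$ for at most one index $i$. So $P\subseteq W$, and any $q$ vertices of $W$ avoid one of the $q+1$ sets $N[T_i]$. By (∗), $G[W]$ is $(s-1)S$-free. By induction, a spider-free member of $\mathcal B$ contains $P$. This member is output.

### Outcome (ii)

Let $Z$ be as in Lemma 5, and let $\mathcal T$ be the set of spiders of $G-N[Z]$. If $\mathcal T$ is empty, Lemma 4 with $X=V$ gives an output set containing $P$. So assume $\mathcal T\ne\emptyset$.

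Let $Q_1,\dots,Q_\ell$ be the components of $P\setminus Z$, each ordered from one end to the other. Then $\ell\le m$. Apply Lemma 6 with $F_T=N[T]$. We obtain vertices $z_j$ and initial segments $A_j$, some of which may be empty. Put $A=\bigcup_jA_j$.

**Claim 1.** *Some spider-free $X\in\mathcal B$ contains $A$.*

*Proof.* For each $R\subseteq\{1,\dots,\ell\}$ with $|R|\le q$, use Lemma 6(b) to choose a spider $T_R$ such that $N[T_R]$ misses $\bigcup_{j\in R}A_j$. Put
$$W_j=V\setminus N\Bigl[\,\bigcup_{R\ni j}T_R\Bigr],\qquad W=\bigcup_{j=1}^{\ell}W_j.$$
There are at most $2^m$ sets $R$, so $W$ is $r$-basic. Also $A_j\subseteq W_j$ for each $j$.

Any $q$ vertices of $W$ lie in $\bigcup_{j\in R}W_j$ for some $R$ with $|R|\le q$. They then avoid $N[T_R]$. By (∗), $G[W]$ is $(s-1)S$-free. Since $A$ is an induced linear forest of $G[W]$ with at most $m$ components, the claim follows by induction. □

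Let $Z_1=Z\cup\{z_1,\dots,z_\ell\}$, and put
$$L=\{v\in V\setminus N[Z_1]:\ N[v]\text{ meets at most two of }A_1,\dots,A_\ell\}.$$

**Claim 2.** *$L$ is spider-free and contains $P\setminus N[Z_1]$.*

*Proof.* Suppose $T\subseteq L$ is a spider. Then $T\in\mathcal T$, and $N[T]$ contains no $z_j$. By Lemma 6(a), $N[T]$ meets at least $2h+1$ of the $A_j$. But $T$ has $h$ vertices, all in $L$, so $N[T]$ meets at most $2h$ of them. This is a contradiction.

A vertex $v\in P\setminus N[Z_1]$ lies in some $Q_j$. Since $P$ is induced, $N[v]$ meets no other $Q_{j'}$. Hence $v\in L$. □

It remains to recover enough of $L$ from $X$. Obtain $Z_2$ from $Z_1$ by adding the first $t$ vertices and the last vertex of each $A_j$. If $|A_j|\le t$, add all of $A_j$. Then $Z_2\subseteq P$ and $|Z_2|\le(t+3)m$. Put $U=V\setminus N[Z_2]$.

Let $A^\circ$ be the set of interior vertices of the paths $A_j$. A vertex of $A^\circ$ has both of its neighbours in $P$ inside $A$, and $Z_1\subseteq P\setminus A$. Hence $A^\circ\subseteq P\setminus N[Z_1]\subseteq L$.

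**Claim 3.** *If $v\in U\setminus L$, then $A^\circ\cup\{v\}$ contains a spider.*

*Proof.* We have $v\notin N[Z_1]$, so $v\notin P$ by Claim 2. By the definition of $L$, the vertex $v$ has neighbours in three of the paths $A_j$.

Write one of these paths as $x_1\cdots x_n$, in the chosen order, and let $x_i$ be the first neighbour of $v$ on it. Since $v\notin N[Z_2]$, we have $t<i<n$. Thus $x_ix_{i-1}\cdots x_{i-t+1}$ is a $t$-vertex path in $A^\circ$, on which $x_i$ is the only neighbour of $v$.

The three paths obtained in this way lie in different components of $P\setminus Z$. With $v$, they form a spider. □

Take $X$ from Claim 1 and put
$$Y=(X\cap U)\cup A^\circ=(X\setminus N[Z_2])\cup(A^\circ\cap N[Z_2]).$$
The two expressions agree because $A^\circ\subseteq X$. As $|P\cap N[Z_2]|\le3|Z_2|\le r$, the set $Y$ is an $r$-edit of $X$. So $\operatorname{ext}(Y)\in\mathcal B'$.

The set $X$ is spider-free and contains $A^\circ$. Claim 3 therefore gives $X\cap U\subseteq L$, and hence $A^\circ\subseteq Y\subseteq L$. Now let $v\in U$.

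* If $v\in L$, then $Y\cup\{v\}\subseteq L$ is spider-free by Claim 2.
* If $v\notin L$, then $Y\cup\{v\}$ contains a spider by Claim 3.

It follows that
$$\operatorname{ext}(Y)\setminus N[Z_2]=L\setminus N[Z_2].$$
By Claim 2, this set is spider-free and contains $P\setminus N[Z_2]$. Since $(2t+5)|Z_2|\le r$, Lemma 4 gives a spider-free $r$-edit of $\operatorname{ext}(Y)$ that contains $P$. The algorithm outputs it. This proves Theorem 3. ∎

## 4. Induced disjoint paths in $S_{t,t,t}$-free graphs

We now solve $k$-IDP inside a container. We use the structure theorem behind the three-in-a-tree algorithm.

An *extended strip decomposition* of $G$ consists of a simple graph $J$ and the following sets:

* a set $\eta(o)\subseteq V(G)$ for each vertex, edge and triangle $o$ of $J$;
* two subsets $\eta(xy,x),\eta(xy,y)\subseteq\eta(xy)$ for each edge $xy$ of $J$.

They must satisfy three conditions.

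**(E1)** The sets $\eta(o)$ are pairwise disjoint and cover $V(G)$.

**(E2)** If $e,f$ are distinct edges at $x$, then every vertex of $\eta(e,x)$ is adjacent to every vertex of $\eta(f,x)$.

**(E3)** Every edge of $G$ lies inside some $\eta(o)$, or is given by (E2), or joins $\eta(x)$ to some $\eta(xy,x)$, or joins $\eta(xyz)$ to $\eta(xy,x)\cap\eta(xy,y)$ for some triangle $xyz$.

Write $I(x)=\bigcup_{e\ni x}\eta(e,x)$. A vertex $v$ of $G$ is *peripheral* if $I(\hat v)=\{v\}$ for some vertex $\hat v$ of degree one in $J$. We fix one such $\hat v$ for each peripheral $v$. The map $v\mapsto\hat v$ is injective.

**Theorem D** (Chudnovsky and Seymour [6, Section 6]; see [3, Theorem 5] for this formulation). *Given a connected graph $G$ and $Z\subseteq V(G)$ with $|Z|\ge2$, one can find in polynomial time either an induced tree containing at least three vertices of $Z$, or an extended strip decomposition of $G$ in which every vertex of $Z$ is peripheral.*

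**Theorem E** (Robertson and Seymour [14]). *For fixed $k$, one can decide in polynomial time whether $k$ given pairs of vertices of a graph can be joined by vertex-disjoint paths.*

A *rung* of an edge $xy$ of $J$ is a path in $G[\eta(xy)]$, possibly a single vertex, from $\eta(xy,x)$ to $\eta(xy,y)$. Let $J^*$ be the spanning subgraph of $J$ formed by the edges that have a rung. It can be computed in polynomial time.

The way paths cross such a decomposition has been studied before, for instance in [3]. We prove the statement that we need.

**Lemma 7.** *Let $a_1,b_1,\dots,a_k,b_k$ be distinct peripheral vertices. The $k$-IDP instance with pairs $(a_i,b_i)$ has a solution in $G$ if and only if $J^*$ has vertex-disjoint paths joining the pairs $(\hat a_i,\hat b_i)$.*

**Proof.** Suppose $J^*$ has such paths $R_1,\dots,R_k$. Choose a rung for each edge of $R_i$, and let $C_i$ be the union of these rungs. By (E2), $C_i$ is connected. It contains $a_i$ and $b_i$, because $I(\hat a_i)=\{a_i\}$ and $I(\hat b_i)=\{b_i\}$. By (E1) and (E3), different sets $C_i$ are disjoint and have no edges between them. So they contain a solution.

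For the converse, we first prove the following.

> Let $P=p_1\cdots p_n$ be a path between distinct peripheral vertices $u=p_1$ and $v=p_n$. Let $J_P$ be the spanning subgraph of $J$ formed by the edges with a rung contained in $P$. Then $\hat u$ and $\hat v$ lie in the same component of $J_P$.

Let $K$ be the component containing $\hat u$, and suppose $\hat v\notin K$. Let $e$ be the edge of $J$ at $\hat v$, so that $v\in\eta(e,\hat v)$. Let $i$ be the largest index with $p_i\in\bigcup_{x\in K}I(x)$. It exists because $p_1\in I(\hat u)$. Say $p_i\in\eta(xy,x)$ with $x\in K$.

*Case 1: $y\in K$.* Let $C$ be the union of $\eta(xy)$, $\eta(x)$, $\eta(y)$ and the sets $\eta(xyz)$ for all triangles $xyz$. By (E3), every vertex outside $C$ with a neighbour in $C$ lies in $I(x)\cup I(y)$. By the choice of $i$, the path $p_i\cdots p_n$ stays in $C$. Thus $v\in C$, and (E1) gives $e=xy$. Then $\hat v\in\{x,y\}\subseteq K$, a contradiction.

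*Case 2: $y\notin K$.* Take $j\ge i$ largest such that $p_i,\dots,p_j\in\eta(xy)$. None of these vertices lies in $\eta(xy,y)$, since $xy$ is not an edge of $J_P$. If $j=n$, then $e=xy$ and $\hat v=y$, so $p_n\in\eta(xy,y)$, a contradiction. Hence $j<n$, and (E3) gives $p_{j+1}\in I(x)\cup\eta(x)$. The path does not end in $\eta(x)$, and it can leave $\eta(x)$ only through $I(x)$. So some vertex after $p_i$ lies in $I(x)$, contrary to the choice of $i$.

This proves the displayed statement. Now let $P_1,\dots,P_k$ be a solution. Choose an $\hat a_i$–$\hat b_i$ path $R_i$ in $J_{P_i}\subseteq J^*$ for each $i$.

Suppose $R_i$ and $R_j$ share a vertex $x$, where $i\ne j$. Their four ends are distinct and have degree one in $J$, so $x$ is interior to both. We can therefore choose distinct edges $e\in E(R_i)$ and $f\in E(R_j)$ at $x$. The path $P_i$ meets $\eta(e,x)$, and $P_j$ meets $\eta(f,x)$. By (E2) there is an edge between $P_i$ and $P_j$, a contradiction. ∎

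To exclude the tree outcome of Theorem D, we guess the ends of the solution paths and delete their other neighbours. This device is already used in the proof of Theorem A in [11].

**Proposition 8.** *For fixed $k$ and $t$, the problem $k$-IDP is solvable in polynomial time on $S_{t,t,t}$-free graphs.*

**Proof.** First remove the pairs with $a_i=b_i$. If such a terminal is adjacent to another terminal, reject. Otherwise delete its closed neighbourhood and drop the pair. We may thus assume that all terminals are distinct.

For every $2k(t+1)$-edit $X$ of $V(G)$ that contains all terminals, do the following.

1. Discard $X$ if some pair is split between two components of $G[X]$.
2. Apply Theorem D to each component of $G[X]$ that contains terminals, with $Z$ its set of terminals. Discard $X$ if a tree is returned.
3. Otherwise, solve the instance in each such component using Lemma 7 and Theorem E. Accept if all of them have a solution.

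Reject if no $X$ leads to acceptance. This takes polynomial time. If the algorithm accepts, then $G[X]$, and hence $G$, has a solution.

Conversely, let $P$ be the union of the paths of a solution, each chosen induced. Let $D$ be the set of vertices at distance at most $t-1$ from a terminal in $G[P]$. Put
$$X=(V(G)\setminus N[D])\cup(P\cap N[D]).$$
This is a $2k(t+1)$-edit of $V(G)$, and it contains $P$. Each vertex of $D$ has the same neighbours in $G[X]$ as in $G[P]$. Thus, in $G[X]$, the terminals have degree one, and every vertex at distance at most $t-1$ from a terminal has degree at most two.

Suppose an induced tree of $G[X]$ contains three terminals. Its minimal subtree containing them is an induced subdivided claw whose leaves are these terminals. Its centre has degree three, so it is at distance at least $t$ from each leaf. The tree therefore contains a spider, a contradiction.

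So this $X$ is not discarded. Since $P\subseteq X$, the algorithm accepts. ∎

## 5. Proofs of Theorems 1 and 2

### Induced disjoint paths

Let $H\in\mathcal S$. Choose $s$ and $t$ such that $H$ is an induced subgraph of $sS_{t,t,t}$. Every $H$-free graph $G$ is then $sS_{t,t,t}$-free.

Given an instance of $k$-IDP on $G$, compute the family $\mathcal C$ of Theorem 3. Apply Proposition 8 to $G[X]$ for each $X\in\mathcal C$ that contains all terminals. A solution in some $G[X]$ is a solution in $G$. Conversely, a solution in $G$ with induced paths is an induced linear forest with at most $k$ components, so it lies in some $X\in\mathcal C$. Hence $k$-IDP is polynomial on $H$-free graphs for every fixed $k$.

### Realisations of s-graphs

The remaining reductions are standard; compare [7, 9]. Fix an s-graph $B$. We solve the *rooted* version of $\Pi_B$, in which the images in $G$ of the vertices of $B$ are prescribed. Trying all images then solves $\Pi_B$.

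For each subdivisible edge, make one of two guesses about the path replacing it:

* it has at most two interior vertices, and we guess all of them;
* its interior is $a',a,\dots,b,b'$, where $a=b$ is allowed, and we guess $a',a,b,b'$.

There are polynomially many guesses. Let $Z$ be the set of all guessed vertices $a,b$. Let $C$ consist of the other guessed vertices and the images of $V(B)$.

Check that the vertices are distinct, apart from the allowed equalities $a=b$. Check also that the edges of $G[C\cup Z]$ with an end in $C$ are exactly those that the realisation requires. Then solve Induced Disjoint Paths for the pairs $(a,b)$ in the $H$-free graph
$$G-(N[C]\setminus Z).$$
There are at most $|E(B)|$ pairs. A solution with induced paths, together with $C$, induces a realisation of $B$. Conversely, every rooted induced realisation yields a solution for the corresponding guess.

### Cycles, paths and trees

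Let $K$ be a given set of at most $k$ vertices. A hole through $K$ is a subdivision of a cycle with between $4$ and $\max(k,4)$ vertices, which include $K$.

An inclusion-minimal induced tree or induced path containing $K$ has all its leaves in $K$. It is therefore a subdivision of a tree or path, respectively, with at most $2k$ vertices, which include $K$.

So each of the three problems reduces to polynomially many rooted instances of $\Pi_B$, for finitely many s-graphs $B$. The problem $\Gamma_{\{H\}}$ is a special case of 2-in-a-Cycle. This proves Theorem 2 and the algorithmic half of Theorem 1.

### Hardness

All the problems are in NP. Let $H\notin\mathcal S$, and let $H_0$ be a component of $H$ that is neither a path nor a subdivided claw. Every $H_0$-free graph is $H$-free, so $\Gamma_{\{H\}}$ is NP-complete by Theorem A. It is a special case of $k$-in-a-Cycle on $H$-free graphs for every $k\ge2$. Finally, $k$-IDP is NP-complete on $H$-free graphs by Theorem B. This completes the proof of Theorem 1. ∎
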